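# Splitting of the Shamrock Transition and Density-Ordered Superfluidity beyond Mean Field in a Frustrated Triangular Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a triangular Bose-Hubbard model with frustrated hopping and on-site pairing passes from a Mott insulator to a density-ordered superfluid. It also predicts a "shamrock transition", with an emergent U(1) symmetry, between two such superfluids. We improve on both predictions. First, at weak pairing we locate a point where the shamrock line meets the Mott boundary and solve the mean-field problem near it. The U(1) degeneracy is lifted at twelfth order. The transition splits into two continuous transitions, which enclose a new superfluid with three different sublattice densities. Second, we prove that a density-ordered superfluid exists in the full quantum model. At weak interaction the exact ground state has off-diagonal and density long-range order, and also chiral order beyond an explicit threshold.

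***Introduction.*** A superfluid usually acquires density order from interactions of finite range or from an engineered dispersion. Feng and Chen proposed that frustration and a local pairing term can have the same effect, and found a real and a chiral coherent-state pattern [1]. Wang and Chen extended the analysis to the Mott region with product states [2]. They found two real condensates, of the forms $(u,0,-u)$ and $(u,-v,-v)$, and argued that the transition between them has an emergent U(1) symmetry and lies outside the Landau paradigm. Related patterns occur in the mean-field theory of Dicke lattices [3], and clusters of a few driven cavities have been studied numerically [4].

Two questions remain. The U(1) symmetry in Ref. [2] comes from an energy truncated at sixth order. In Landau theory, higher terms can produce either a first-order transition or an intermediate phase [5,6], and the coefficient that decides this has not been computed for this model. Also, the evidence for order in the infinite lattice is variational. Standard rigorous methods need reflection positivity [7] or a small perturbation of a commuting Hamiltonian [8,9], and do not apply directly.

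Here we compute that coefficient exactly (Theorem 1) and prove long-range order without a mean-field approximation (Theorem 2). The proofs are in the Supplementary Material.

***Model.*** On an $L\times L$ triangular torus $\Lambda$, with $L$ divisible by 3, let

$$H=J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\sum_i h_i,\qquad h=-\mu n+\frac U2n(n-1)-\eta(a^2+a^{\dagger2}),\tag{1}$$

with $J,U,\eta>0$. Put $\kappa=3J$, and let $m_i\in\{0,1,2\}$ be the sublattice of site $i$. The Hamiltonian is invariant under lattice symmetries, under $a\to-a$, and under complex conjugation.

Each site lies in six triangles and each bond in two. So for any single-site function $W$,

$$\sum_iW(z_i)+2J\sum_{\langle ij\rangle}\mathrm{Re}\,\bar z_iz_j=\frac16\sum_\triangle F[W](z_\triangle),\qquad F[W]=\kappa\Big|\sum_{m}z_m\Big|^2+\sum_{m}\big[W(z_m)-\kappa|z_m|^2\big].\tag{2}$$

A three-sublattice pattern can minimize all triangles at once. If two entries of a minimizer of $F$ determine the third, these patterns are the only minimizers on the lattice.

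***Mean Field Theory and Phase Diagram.*** Let $W(\alpha)$ be the lowest value of $\langle h\rangle$ among states with $\langle a\rangle=\alpha$. Minimizing $F[W]$ then minimizes the energy over all product states, with no assumption about the unit cell.

**Theorem 1.** *For every sufficiently small $\eta/U>0$ there is a point $(\mu_*,J_*)$, tending to $(-U/2,\,U/6)$ as $\eta\to0$, near which the optimal product states are as follows.*

*An analytic Mott boundary $J=J_c(\mu)$ passes through the point. Put $\tau=3(J-J_c(\mu))$. For $\tau\le0$ the only minimizer is $\alpha=0$. For $\tau>0$ the minimizers are real, and two analytic curves $\mu_A(\tau)<\mu_B(\tau)$, both starting at $\mu_*$, separate three phases:*

| Region | Phase | $(\alpha_0,\alpha_1,\alpha_2)$, up to order and overall sign | Minimizers |
|---|---|---|---|
| $\mu\le\mu_A$ | A | $(u,-v,-v)$ | 6 |
| $\mu_A<\mu<\mu_B$ | C | three different moduli, three different densities | 12 |
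| $\mu\ge\mu_B$ | B | $(u,0,-u)$ | 6 |

*Up to symmetry, the minimizer is unique and depends continuously on the parameters. The width of phase C is*

$$\mu_B-\mu_A=\frac{1009}{2430}\,\frac{\tau^3}{U^2}\,\big[1+O(\eta/U)+O(\tau/U)\big].\tag{3}$$

Phases A and B are the two non-chiral superfluids of Ref. [2], and C is new. In this region there is no continuous degeneracy and no direct transition from A to B. Each boundary of C is an ordinary Landau transition that breaks a residual $Z_2$ symmetry.

***Phase Diagram beyond Mean Field.*** Now fix $\mu,\eta,J$ and take $U$ small. In terms of $b=\sqrt U\,a$, the operator $UH$ is the normal-ordered form of Eq. (2) with

$$W_{\rm cl}(z)=-\mu|z|^2+\tfrac12|z|^4-\eta(z^2+\bar z^2).$$

Define $\omega=e^{2\pi i/3}$, $A=\mu+\kappa+2\eta$, $B=\mu+\kappa-2\eta$, and, for $\kappa>4\eta$,

$$\mu_\chi=2\eta-\kappa+\frac{2\eta\kappa^2}{(\kappa-2\eta)(\kappa-4\eta)}.\tag{4}$$

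Call the parameters *regular* if $A>0$ and they do not lie on the surface $\{\kappa>4\eta,\ \mu=\mu_\chi\}$.

**Lemma 1.** *For $A>0$, the minimizer of $F[W_{\rm cl}]$ is unique up to permutations and an overall sign. It has the form*

$$z_m=-r+p\,\omega^m+q\,\omega^{-m},\qquad r,p,q>0,\qquad \rho:=pq-r(p+q)>0.$$

*It is chiral ($p\ne q$) exactly when $\kappa>4\eta$ and $\mu>\mu_\chi$. Two entries of a minimizer determine the third. For regular parameters the Hessian is positive definite.*

These are the patterns of Ref. [1]. The lemma shows that they are the global minima. Uniqueness also makes the change between them continuous, whereas Ref. [1] reported a first-order transition.

Let $\langle\cdot\rangle$ be the equal-weight mixture of the exact ground states of $H$. Let $\chi_i$ be the sum of $(a_k^\dagger a_l-a_l^\dagger a_k)/2i$ taken counterclockwise around the upward triangle whose lower left corner is site $i$.

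**Theorem 2.** *(a) For regular parameters there are $U_0,C>0$ such that, for $U<U_0$, every $L$, and all sites at distance at least 3,*

$$\begin{aligned}
\big|U\langle a_i^\dagger a_j\rangle-r^2-(p^2+q^2)\cos\theta_{ij}\big|&\le C\sqrt U,\\
\big|U^2\langle n_in_j\rangle-N^2-2\rho^2\cos\theta_{ij}\big|&\le C\sqrt U,\\
\big|U^2\langle\chi_i\chi_j\rangle-\tfrac{27}4(p^2-q^2)^2\big|&\le C\sqrt U.
\end{aligned}\tag{5}$$

*Here $N=r^2+p^2+q^2$ and $\theta_{ij}=2\pi(m_i-m_j)/3$. The constants are uniform on compact sets of regular parameters.*

*(b) For any $U,\eta>0$ and all $\mu$ outside a discrete set, the following holds for small enough $J$. The ground state is unique and has a gap uniform in $L$. Connected correlations of bounded local observables decay exponentially in the infinite-volume state.*

The bounds (5) do not weaken with distance or system size. Thus, at fixed small $U$ and generic $\mu$, increasing $J$ takes the quantum model from a Mott insulator to a state with both off-diagonal and density long-range order. By uniformity, this includes any fixed generic $\mu/U$ once $\eta/U$ is large.

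***Mechanism Study.*** For real amplitudes $x_m$, write

$$s=\sum_mx_m,\qquad \xi_m=x_m-\frac s3,\qquad I=\frac12\sum_m\xi_m^2,\qquad Y=\xi_0\xi_1\xi_2,\qquad Z=Y^2.\tag{6}$$

In terms of the clock angle $\theta$ of Ref. [2], $Z=\frac4{27}I^3\sin^23\theta$. Phase B has $Z=0$, and phase A has $Z=\frac4{27}I^3$.

At sixth order in the amplitudes the energy is linear in $Z$. When the slope vanishes, all angles appear degenerate, and this produces the shamrock. The next term is quadratic in $Z$ and contains $\cos12\theta$. After $s$ and $I$ are eliminated, in units $U=2$, its coefficient at the limiting point of Theorem 1 is

$$\beta=\frac{1009}{8640}>0.\tag{7}$$

The energy is therefore strictly convex in $Z$, and the minimum slides from one end of the allowed interval to the other. This term is of order $\tau^6$, while the condensation energy is of order $\tau^2$, so it is easy to miss numerically.

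For Theorem 2 we show that defects on a connected set of sites raise the energy above the *exact* ground energy by an amount proportional to the size of the set. We replace operators near the defects by c-numbers [10] and repair the domains by symmetries, including Dobrushin's shift [11]. An Agmon estimate [12] converts this energy cost into an exponentially small probability, and a Peierls argument gives order. The closest earlier method is that of Yin and Lucas [9], who convert an energy barrier into a small ground-state weight for perturbations of commuting Hamiltonians.

***Conclusion and Outlook.*** The density-ordered superfluid survives quantum fluctuations. The shamrock transition, near the end point found here, is a narrow phase bounded by two conventional transitions.

Theorem 1 is a mean-field statement near the boundary of the lowest Mott lobe. It does not cover the numerical example $\mu/U=2.875$ of Ref. [2]. Theorem 2 establishes phase A and its chiral version, without an explicit value of $U_0$. The existence of B and C beyond mean field, and the order of the quantum Mott transition, remain open.

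---

# Supplementary Material

## I. Reduction to Real Order Parameters

In Secs. I–III we set $U=2$. The *base point* is $\mu=-1$, $\eta=0$, $\kappa=1$, where $h=n^2$.

*Minimizers are small.* For parameters within $\epsilon$ of the base point, a normalized single-site state with $\langle a\rangle=\alpha$ obeys

$$\langle h\rangle-\kappa|\alpha|^2\ge\|a^2\psi\|^2+\|(a-\alpha)\psi\|^2-C\epsilon(1+\langle n\rangle).$$

Also $\langle n\rangle\le1+\|a^2\psi\|^2$, and the vacuum has zero energy. So at a minimizer both norms are $O(\sqrt\epsilon)$. Hence $\alpha^2=\langle a^2\rangle-\langle a^\dagger\psi|(a-\alpha)\psi\rangle=O(\sqrt\epsilon)$.

*The function $W$.* Let $-E(f)$ be the lowest eigenvalue of $h-\bar fa-fa^\dagger$. It is simple and isolated at the base point, so it is real analytic in $f,\mu,\eta$ nearby [13]. The map $f\mapsto\langle a\rangle$ is invertible near zero.

Every state satisfies $\langle h\rangle\ge-E(f)+2\,\mathrm{Re}\,\bar f\langle a\rangle$, with equality in the ground state. Thus near zero $W$ is the Legendre transform of $E$. It is analytic, and it is even in both $x=\mathrm{Re}\,\alpha$ and $y=\mathrm{Im}\,\alpha$. On the real axis,

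$$x=\tfrac12E'(f),\qquad W'(x)=2f,\qquad W(x)=W_0+W_1x^2+W_2x^4+W_3x^6+\cdots.$$

For $\eta=0$, real $f$ and $\nu=-\mu$, write the ground state as $\sum_n\psi_na^{\dagger n}|0\rangle$ with $\psi_0=1$. Then $E=f\psi_1$ and

$$[\nu n+n(n-1)+E]\,\psi_n=f\,[\psi_{n-1}+(n+1)\psi_{n+1}].\tag{S1}$$

Iteration gives

$$E=\frac{f^2}\nu-\frac{f^4}{\nu^3(\nu+1)}+\frac{4f^6}{\nu^5(\nu+1)(\nu+2)}+\cdots,$$

and therefore

$$W_1=\nu,\qquad W_2=\frac\nu{\nu+1},\qquad W_3=\frac{4\nu}{(\nu+1)^2(\nu+2)}.\tag{S2}$$

*Minimizers are real.* Let $W_1'$ be the coefficient of $y^2$ in $W$. At the base point, (S1) gives $\langle a^2\rangle=\alpha^2/2+O(|\alpha|^4)$, so

$$\partial_\eta W=-2\,\mathrm{Re}\langle a^2\rangle=-(x^2-y^2)+O(|\alpha|^4).$$

Since $W_1'=W_1$ at $\eta=0$, it follows that $W_1'-W_1=2\eta(1+o(1))$ near the base point. The quartic part of $W$ is close to $|\alpha|^4/2$.

Set $3J_c=W_1$ and $\tau=\kappa-W_1$, and measure $F$ from its value at $\alpha=0$. For small amplitudes,

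$$F\ge\sum_m\big(\tfrac14|\alpha_m|^4-\tau|\alpha_m|^2\big).$$

For $\tau\le0$ the minimizer is therefore zero. For $\tau>0$, a minimizer has $|\alpha_m|^2=O(\tau)$ and satisfies

$$0=\frac12\sum_my_m\frac{\partial F}{\partial y_m}=\sum_m\big[W_1'-W_1+O(\tau)\big]y_m^2+\kappa\Big(\sum_my_m\Big)^2.$$

This forces $y_m=0$ when $\tau$ is small compared with $\eta$.

## II. Effective Theory at Twelfth Order

The $x_m$ are the roots of the cubic $(x-s/3)^3-I(x-s/3)-Y$. Writing the sum over roots as a contour integral extends $F$ analytically to a full neighborhood of $(s,I,Y)=0$. Real roots correspond to $Y^2\le4I^3/27$.

Using $\sum\xi^3=3Y$, $\sum\xi^4=2I^2$ and $\sum\xi^6=2I^3+3Y^2$, we find

$$F=-2\tau I+(\kappa-\tau/3)s^2+2W_2I^2+4W_2sY+3W_3Y^2+\cdots.\tag{S3}$$

The omitted terms have degree at least three in $(s,I,Y)$.

Minimize over $s$. The result is even in $Y$, so it is an analytic function $\mathcal F(I,Z)$, with $\mathcal F_I(0,0)=-2\tau$. At $\tau=\eta=0$, Eq. (S2) gives

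$$\lambda:=\mathcal F_Z(0,0)=3W_3-\frac{4W_2^2}{W_1}=\frac{4\nu(1-\nu)}{(\nu+1)^2(\nu+2)}.\tag{S4}$$

At the base point, $\lambda=0$ and $\partial_\mu\lambda=1/3$.

For the rest of this section we work at the base point, where $F=(s+Y)^2+I^2+\cdots$. Define $\beta$ by $\min_I\mathcal F=\beta Z^2+O(Z^3)$, and let $\Psi(s)=\min_{I,Y}F$. By the symmetry $(s,Y)\to(-s,-Y)$, both families of minimizers satisfy $s=-Y+O(Y^3)$. Each family supplies trial points for the other problem. Hence $\Psi(s)=\beta s^4+O(s^6)$.

To find $\Psi$, put $G(f)=f-x(f)$. For small real $k\ne0$, the equation $G(f)=k$ has three small, distinct complex roots $f_m$. At the points $x_m=x(f_m)=f_m-k$, all three derivatives $\partial F/\partial x_m$ equal $2(k+s)$. So $F$ is stationary at fixed $s$. The implicit function theorem identifies this point with the minimizer that defines $\Psi$, and

$$\Psi'(s)=2(k+s).$$

Expanding $\frac1{2\pi i}\oint fG'/(G-k)\,df$ in $k$ and integrating by parts gives

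$$s=\sum_mf_m-3k=-3k+\sum_{j\ge1}\frac{k^j}j\,\mathop{\rm Res}_{f=0}G^{-j}.\tag{S5}$$

Only odd $j$ contribute.

We need $E$ through order $f^{12}$. With $\psi_n=f^nt_n/(n!)^2$, Eq. (S1) becomes

$$t_n=t_{n-1}+\frac1{n^2}\Big(\frac{f^2t_{n+1}}{n+1}-Et_n\Big),\qquad t_0=1,\qquad E=f^2t_1.$$

Writing $t_n=1+\sum_{j\ge1}t_{n,j}f^{2j}$, the recursion gives:

| $t_{n,j}$ | $n=1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|
| $j=1$ | $-1/2$ | $-2/3$ | $-3/4$ | $-4/5$ | $-5/6$ |
| $2$ | $2/3$ | $43/48$ | $81/80$ | $13/12$ | |
| $3$ | $-109/96$ | $-61/40$ | $-1861/1080$ | | |
| $4$ | $87/40$ | $18919/6480$ | | | |
| $5$ | $-14483/3240$ | | | | |

The first column determines $E$. Thus $G=f^3(1+g_1f^2+g_2f^4+g_3f^6+g_4f^8+\cdots)$, with

$$g_1=-2,\qquad g_2=\frac{109}{24},\qquad g_3=-\frac{87}8,\qquad g_4=\frac{14483}{540}.$$

The residues are $\mathrm{Res}\,G^{-1}=2$ and

$$\mathrm{Res}\,G^{-3}=-3g_4+12g_1g_3+6g_2^2-30g_1^2g_2+15g_1^4=-\frac{14483}{180}+261+\frac{11881}{96}-545+240=-\frac{1009}{1440}.$$

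Equation (S5) becomes $s=-k-\frac{1009}{4320}k^3+O(k^5)$. Therefore $\Psi'(s)=\frac{1009}{2160}s^3+O(s^5)$, which proves Eq. (7).

## III. The Two Transitions

At the base point $\mathcal F_{II}=2$, and the Schur complement of this entry in the Hessian is $2\beta>0$. So $\mathcal F$ is strictly convex near the origin for all nearby parameters. Its unconstrained minimum $(I_*,Z_*)$ is analytic in $(\mu,\tau,\eta)$. Differentiating the stationarity equations at the base point gives $\partial_\mu Z_*=-1/(6\beta)$.

Define $\mu_B(\tau)$ by $Z_*=0$, and $\mu_A(\tau)$ by $Z_*=4I_*^3/27$. The implicit function theorem applies to both equations. At $\tau=0$ both give the value $\mu_*$ where $\lambda=0$. On $\mu_B$ we have $I_*=\tau/(2W_2)+O(\tau^2)$, so

$$\mu_B-\mu_A=6\beta\cdot\frac{4\tau^3}{27}\,[1+O(\eta)+O(\tau)].$$

Restoring $U$ gives Eq. (3).

It remains to minimize $\mathcal F$ on the physical region $0\le Z\le4I^3/27$ for $\tau>0$. The minimum is negative, so it has $I>0$.

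- **Case $\mu\ge\mu_B$.** Here $Z_*\le0$. By convexity, the minimum over the half-plane $Z\ge0$ lies on $Z=0$, and this point is physical. Then $Y=s=0$, which is phase B.

- **Case $\mu_A<\mu<\mu_B$.** The point $(I_*,Z_*)$ is interior, so the $x_m$ are distinct and $Y\ne0$. Stationarity says that the odd function $W'(x)-2\kappa x$ equals $-2\kappa s$ at each $x_m$. If two amplitudes were opposite, then $s=0$, the third would vanish, and $Y=0$. So the moduli are distinct. The density is a function of $x^2$ with slope close to 1, so the densities are distinct too. This is phase C.

- **Case $\mu\le\mu_A$.** There is no interior critical point. A minimum on $Z=0$ would be a local, hence global, minimum on the half-plane $Z\ge0$, contradicting $Z_*>0$. So the minimum lies on $Z=4I^3/27$. It is unique because $\mathcal F(I,4I^3/27)$ is strictly convex for small $I$. Two amplitudes coincide, and $u/v$ is close to 2. This is phase A.

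Uniqueness of the minimizing $(I,Z)$ implies continuity. In each phase two amplitudes of a triangle determine the third, so Eq. (2) gives the stated numbers of minimizers on the lattice. This proves Theorem 1. ∎

## IV. The Classical Minimizers

Here $F=F[W_{\rm cl}]$. Write $z_m=c_0+c_+\omega^m+c_-\omega^{-m}$. Let $r,p,q$ be the moduli of $c_0,c_+,c_-$, and let $N=r^2+p^2+q^2$. Then

$$\frac F3=3\kappa r^2-(\mu+\kappa)N+\frac{N^2}2-2\eta\,\mathrm{Re}(c_0^2+2c_+c_-)+|\bar c_0c_++c_0\bar c_-+\bar c_+c_-|^2.$$

By the triangle inequality, with $\rho=pq-r(p+q)$,

$$\frac F3\ge\mathcal G:=3\kappa r^2-(\mu+\kappa)N+\frac{N^2}2-2\eta(r^2+2pq)+\max(\rho,0)^2.\tag{S6}$$

*The minimum has $\rho>0$.* Suppose that a minimizer of $\mathcal G$ on $r,p,q\ge0$ has $\rho\le0$. The last term of $\mathcal G$ then has zero gradient. There are three cases.

- If exactly one of $p,q$ vanishes, increasing it lowers $\mathcal G$.
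- If $p,q>0$, then $r>0$. Stationarity in $p$ and $q$ gives $N=A$, while stationarity in $r$ gives $N=A-3\kappa$.
- If $p=q=0$, then $N=\max(A-3\kappa,0)<A$. Setting $p=q=\epsilon$ changes $\mathcal G$ by $2(N-A)\epsilon^2+O(\epsilon^4)<0$.

Each case is a contradiction, so $\rho>0$. Also $r>0$, since $\partial_r\mathcal G=-2pq(p+q)<0$ at $r=0$.

*The phases.* Equality in (S6) is attained at $(c_0,c_+,c_-)=(-r,p,q)$. In general it requires $c_0$ real and $c_+c_->0$. Up to an overall sign, this means $c_0=-r$, $c_+=pe^{i\varphi}$ and $c_-=qe^{-i\varphi}$, and then

$$F/3-\mathcal G=2pqr(p+q)(1-\cos3\varphi).\tag{S7}$$

So $\varphi$ is a multiple of $2\pi/3$, which is a cyclic permutation of the sites.

*Uniqueness.* Every minimizer is thus equivalent to $(u,-v+iw,-v-iw)$, where $u=p+q-r>0$, $v=r+(p+q)/2>0$ and $w=\sqrt3(p-q)/2$. On such triples,

$$F=\kappa(u-2v)^2+\tfrac12u^4-Au^2+(v^2+w^2)^2-2Av^2-2Bw^2.$$

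In the variables $(P_1,P_2,P_3)=(u^2,v^2,w^2)$, the Hessian form is

$$dP_1^2+2(dP_2+dP_3)^2+\kappa\sqrt{P_1P_2}\,\Big(\frac{dP_1}{P_1}-\frac{dP_2}{P_2}\Big)^2.$$

This is positive definite, so $(u,v,|w|)$ is unique.

Since $u^2-v^2-w^2=3\rho>0$, the set $\{u,-v\pm iw\}$ is disjoint from its negative. One entry of a minimizer therefore fixes the overall sign, and with it the sum of the entries. Two entries fix the third.

*The chiral threshold.* At the minimum $v^2+w^2\ge B$, with equality if $w\ne0$. When equality holds, $B>0$, and stationarity gives $\kappa(2v-u)=4\eta v$. Hence $\kappa>2\eta$ and

$$u^2=A+\frac{2\eta\kappa}{\kappa-2\eta},\qquad w^2=\frac{(3\kappa-4\eta)\,[B(\kappa-2\eta)(\kappa-4\eta)-2\eta\kappa^2]}{4(\kappa-2\eta)^3}.$$

This requires $\kappa>4\eta$ and $\mu\ge\mu_\chi$. Conversely, in that range these formulas give a stationary point of the convex function, and hence the minimum.

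*Nondegeneracy.* The Hessian in $(u,v,w)$ is positive definite for $w\ne0$, by the form above. For $w=0$ the $(u,v)$ block is positive definite, and $F_{ww}=4(v^2-B)>0$ at regular parameters.

Near the minimizer, $F/3-\mathcal G$ is a sum of three nonnegative terms, which come from $c_0^2$, from $c_+c_-$, and from the triangle inequality. The first two control two of the phases quadratically, and (S7) controls the third. So the full Hessian has no null vector. This proves Lemma 1. ∎

## V. The Energy Cost of a Set of Defects

Fix regular parameters. The constants $c,C$ below depend only on $\mu,\eta,J$, locally uniformly. Distances are graph distances. Let $z^g$ denote the 6 or 12 minimizing patterns on the lattice.

The *hexagon* of site $i$ consists of $i$ and its six neighbors. Define

$$\varepsilon_i(z)=\frac1{18}\sum_{\triangle\ni i}\big[F(z_\triangle)-\min F\big].$$

Let $d_i$ be the Euclidean distance of $z$, restricted to the hexagon, from the nearest pattern. Lemma 1 and the quartic growth of $F$ give

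$$c\,(d_i^2+d_i^4)\le\varepsilon_i\le C\,(d_i^2+d_i^4).\tag{S8}$$

Fix a small $\gamma>0$. Call $i$ *good* if $\varepsilon_i<\gamma$, and *bad* otherwise. A good site has a unique nearest pattern, its *label* $g(i)$. Adjacent good sites have the same label, because their hexagons share a triangle.

Let $\hat H$ be the normal-ordered form of $\sum_i\varepsilon_i$, which equals $UH$ up to a constant. Its ground energy satisfies $E_0\le0$, since a coherent pattern has zero energy. For a normalized state $\psi$, let $\mathbb E_\psi$ denote the average in the Husimi distribution $|\langle z|\psi\rangle|^2\prod_id^2z_i/\pi U$, where $b_i|z\rangle=z_i|z\rangle$.

All states below have finite moments of every order in the total particle number, which justifies the operator manipulations. Eigenvectors have this property by induction on the order: the interaction is at least quadratic in the total number, and the other terms are at most linear.

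We first need a geometric fact, proved by the parity argument of Timár [14]. A *loop pair* consists of two straight lattice lines that wind around the torus in the two primitive directions.

**Lemma 2.** *Let $\Gamma$ be a connected set of sites that either contains or avoids a loop pair. For each component $D$ of $\Lambda\setminus\Gamma$, the set $\partial D$ of sites of $D$ adjacent to $\Gamma$ is connected.*

*Proof.* Suppose $P\ne\partial D$ is a component of $\partial D$. Each triangle has zero or two edges joining $P$ to $\Gamma$, and the loops have none. Triangles and loops generate all cycles modulo 2, so every cycle has an even number of such edges. But a cycle that runs from $P$ through $D$ to $\partial D\setminus P$, and returns through $\Gamma$, has exactly one. ∎

**Lemma 3.** *For every $\sigma>0$ and all sufficiently small $U$, uniformly in $L$, every nonempty connected set $X$ and every state $\psi$ satisfy*

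$$\langle\psi|\hat H|\psi\rangle-E_0\ge\frac12\sum_{i\in X}\mathbb E_\psi\varepsilon_i-\sigma|X|.\tag{S9}$$

*Proof. Step 1: substitution.* For $M\subset\Lambda$, let $\hat H(M,z)$ be obtained by replacing $b_j,b_j^\dagger$ with $z_j,\bar z_j$ for $j\in M$. Let $E(M,z)$ be its ground energy.

The upper symbols of $b^\dagger b$ and $b^{\dagger2}b^2$ are $|z|^2-U$ and $|z|^4-4U|z|^2+2U^2$. Hence, for $j\notin M$,

$$\hat H(M,z)=\int\frac{d^2z_j}{\pi U}\,|z_j\rangle\langle z_j|\otimes\big[\hat H(M\cup\{j\},z)-\Delta(z_j)\big],\qquad\Delta(z)=U(2|z|^2-\mu-U).$$

We call this *revealing* site $j$. The identity can be iterated, with the next site and the decision to stop depending on the values already revealed. For any such rule, with final set $M=M(z)$,

$$\langle\psi|\hat H|\psi\rangle\ge\mathbb E_\psi\Big[E(M,z)-\sum_{j\in M}\Delta(z_j)\Big].\tag{S10}$$

*Step 2: the rule.* Take a large multiple $R$ of 6, and start with $K=X$. Repeat the following, in a fixed order, until nothing changes.

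1. Reveal all sites within distance $R+1$ of $K$.
2. Add to $K$ a bad site within distance $R$ of $K$, if there is a new one.
3. The first time that $|K|\ge L/(10R)$, add to $K$ a loop pair through a site of $X$.

Let $K_k$ be the set of sites within distance $k$ of the final $K$. Then $M=K_{R+1}$, and all sites of $K_R\setminus K$ are good. For $R/2\le k\le R$, the set $K_k$ is connected. It either contains a loop pair or lies in a ball of radius less than $L/5$, so Lemma 2 applies to it.

Put $S_k=\gamma|X|+\sum_{i\in K_k}\varepsilon_i$. The sites of $X$ and the bad sites of $K$ number at most $S_0/\gamma$. The loops add at most $20R$ times that number. Thus $|M|\le CR^3S_0$. Together with (S8), this gives

$$S_R\le CR^3S_0,\qquad\sum_{j\in M}\Delta(z_j)\le CUR^3S_0.\tag{S11}$$

Among the $R/6$ values $k=R/2,R/2+3,\dots,R-3$, there is therefore one with

$$S_{k+3}-S_k\le\theta_RS_k,\qquad\theta_R=(CR^3)^{6/R}-1.\tag{S12}$$

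Fix this $k$, and note that $\theta_R\to0$ as $R\to\infty$.

*Step 3: cutting.* Let $D$ be a component of $\Lambda\setminus K_k$. By Lemma 2, all sites of $D\cap K_R$ have the same label $g_D$. Put $D^\circ=D\setminus K_{k+2}$.

Let $E_D$ be the ground energy after the following substitution. Sites outside $D^\circ$ take the values $z^{g_D}$, sites in $D^\circ\cap M$ keep their revealed values, and sites in $D\setminus M$ remain quantum. Compare this Hamiltonian with $\hat H(M,z)$ term by term.

- For $i\notin D$, the new term is zero.
- For $i\in D\setminus K_{k+3}$, the two terms are equal.
- For $i\in D\cap K_{k+3}$, both terms are numbers. The old one is nonnegative. The new one is at most $C\varepsilon_i(z)$ by (S8), since we have only set some deviations from $z^{g_D}$ to zero.

Different components involve disjoint quantum sites. Therefore

$$E(M,z)\ge\sum_DE_D+\sum_{i\in K_k}\varepsilon_i-C(S_{k+3}-S_k).\tag{S13}$$

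*Step 4: gluing.* For each $D$, take a minimizing state on $D\setminus M$ and put the corresponding coherent states on all other sites. This state has energy $E_D$ and equals the coherent pattern $g_D$ outside $D^\circ$.

Map that pattern to a fixed pattern $g_0$. This needs at most a translation by one lattice spacing, a sign change and complex conjugation, none of which changes the energy. The sets $D^\circ$ are at mutual distance at least 6, so no hexagon meets two of the translated sets.

Take the product of the transformed states on these sets, with the coherent pattern $g_0$ elsewhere. Its energy is exactly $\sum_DE_D$. Hence $\sum_DE_D\ge E_0$.

Combining this with (S11)–(S13), and writing $\vartheta=C\theta_R+CUR^3$, we get

$$E(M,z)-\sum_{j\in M}\Delta(z_j)\ge E_0+(1-\vartheta)\sum_{i\in K_k}\varepsilon_i-\vartheta\gamma|X|.$$

Choose $R$ large and then $U$ small, so that $\vartheta\le\min(1/2,\sigma/\gamma)$. Since $X\subset K_k$, Eq. (S10) gives (S9). ∎

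## VI. Long-Range Order

Choose $\phi$ so that $z\mapsto\mathrm{Re}(e^{-i\phi}z)$ separates the finitely many values that occur in the patterns. The quadratures $Q_j=(e^{-i\phi}b_j+e^{i\phi}b_j^\dagger)/2$ commute. In any state, the Husimi law of $\mathrm{Re}(e^{-i\phi}z_j)$, jointly over $j$, is the law of $Q_j$ plus independent Gaussian noise of variance $U/4$.

Fix a small $\delta>0$. Let $f_i(Q)\in[0,1]$ be a smooth function of the quadratures on the hexagon of $i$. It is 0 within $\delta/2$ of a projected pattern, in the maximum norm, and 1 at distance at least $\delta$ from all of them.

Call $i$ *marked* if $f_i=1$. An unmarked site has a unique nearby pattern, its $Q$-label, and adjacent unmarked sites have the same $Q$-label. By (S8) and the Gaussian coupling, every state satisfies

$$\langle f_i\rangle_\psi\le C\,\mathbb E_\psi\varepsilon_i+C\sqrt U.\tag{S14}$$

**Lemma 4.** *There is $\sigma>0$ such that, for small $U$, in every ground state and for every connected $X$, the probability that all sites of $X$ are marked is at most $e^{-\sigma|X|/U}$.*

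*Proof.* Let $\psi$ be a ground state. For $0\le t\le\sigma/U$, with $\sigma\le1$, set $\Phi=t\sum_{i\in X}f_i$ and $\psi_t=e^\Phi\psi/\|e^\Phi\psi\|$. Then

$$E_0=\langle\psi_t|e^\Phi\hat He^{-\Phi}|\psi_t\rangle,\qquad e^{\pm\Phi}b_je^{\mp\Phi}=b_j\mp T_j,\qquad T_j=\tfrac U2e^{i\phi}\partial_j\Phi.$$

The function $T_j$ and its derivatives are $O(\sigma)$. It vanishes outside the set $X^+$ of sites within distance 1 of $X$.

Each term of $\hat H$ has the form $P^\dagger P'$, where $P$ and $P'$ are products of at most two annihilation operators. Its conjugated expectation is $\langle P(b+T)\psi_t|P'(b-T)\psi_t\rangle$. Expand this, and use $\|b_j^l\psi_t\|^2\le\mathbb E_{\psi_t}|z_j|^{2l}$ for $l=1,2$. With (S8) we obtain

$$\langle\psi_t|\hat H|\psi_t\rangle-E_0\le C\sigma\sum_{\mathrm{dist}(j,X)\le2}\big(1+\mathbb E_{\psi_t}|z_j|^4\big)\le C\sigma\Big(|X|+\sum_{i\in X^+}\mathbb E_{\psi_t}\varepsilon_i\Big).$$

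Apply Lemma 3 to $X^+$. For small $\sigma$ it follows that $\sum_{i\in X^+}\mathbb E_{\psi_t}\varepsilon_i\le C\sigma|X|$. By (S14), taking $\sigma$ and then $U$ small gives

$$\frac d{dt}\ln\langle\psi|e^{2\Phi}|\psi\rangle=2\sum_{i\in X}\langle f_i\rangle_{\psi_t}\le|X|.$$

Hence $\langle\psi|e^{2\Phi}|\psi\rangle\le e^{t|X|}$. When all of $X$ is marked, $e^{2\Phi}=e^{2t|X|}$. Markov's inequality at $t=\sigma/U$ completes the proof. ∎

*The Peierls sum.* Fix sites $i,j$. Suppose that every connected cluster $\Gamma$ of marked sites has $|\Gamma|<L/4$ and lies at distance greater than $|\Gamma|$ from both sites. Each cluster is then contained in a ball that avoids $i$, $j$ and a loop pair, and whose complement is connected.

By Lemma 2, a path from $i$ to $j$ can be rerouted around each cluster along its unmarked boundary. So $i$ and $j$ have the same $Q$-label.

At most $36^n$ connected sets of size $n$ contain a given site. There are $O(n^2)$ sites within distance $n$ of $i$ or $j$, and $L^2\le16n^2$ when $n\ge L/4$. The probability that the two $Q$-labels fail to exist and agree is therefore at most

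$$C\sum_{n\ge1}n^2\,36^ne^{-\sigma n/U}=O(e^{-\sigma/U}),\tag{S15}$$

uniformly in $i$, $j$ and $L$.

*Correlation functions.* Now let $\mathbb E$ be the Husimi average in the equal-weight mixture of ground states. This state has all the symmetries of $H$. Equation (S10) with $M=\Lambda$, together with $E_0\le0$ and translation invariance, gives $\mathbb E\varepsilon_i\le CU(1+\mathbb E\varepsilon_i)$. Thus $\mathbb E\varepsilon_i\le CU$.

Let $g(i)$ be the pattern nearest to $z$ on the hexagon of $i$. By (S8) and the Gaussian coupling, it equals the $Q$-label except with probability $O(U)$. By (S15), $g(i)=g(j)$ except with probability $O(U)$. The symmetries act transitively on the patterns, so the common label is uniformly distributed up to $O(U)$.

For a polynomial $O_i$ of degree at most two on the hexagon, (S8) gives $\mathbb E|O_i(z)-O_i(z^{g(i)})|^2\le CU$. By the Cauchy-Schwarz inequality,

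$$\mathbb E\big[\bar O_iO_j\big]=\text{average over $g$ of }\ \bar O_i(z^g)\,O_j(z^g)+O(\sqrt U).$$

At distance at least 3 the hexagons are disjoint, so upper symbols multiply. The symbols of $\sqrt Ua_i$, $Un_i$ and $U\chi_i$ are $z_i$, $|z_i|^2-U$ and $\sum\mathrm{Im}\,\bar z_kz_l$.

In the pattern of Lemma 1, $|z_m|^2=N+2\rho\cos(2\pi m/3)$, and the current around each upward triangle is $\frac{3\sqrt3}2(p^2-q^2)$. Averaging over the patterns gives Eq. (5). This proves Theorem 2(a). ∎

## VII. The Mott Phase

In each parity sector, $h$ is a tridiagonal matrix with nonzero off-diagonal entries and discrete spectrum. Its lowest eigenvalue in that sector is therefore simple and analytic in $\mu$. The two eigenvalues differ as $\mu\to-\infty$, so they coincide only on a discrete set of $\mu$. Outside this set, $h$ has a unique gapped ground state, with energy $e_0$.

We use Theorem 1 of Yarotsky [8]. It concerns a translation-invariant, finite-range Hamiltonian $\sum_x(k_x+\phi_x)$ on a torus, with possibly infinite-dimensional sites. The $k_x$ must be diagonal in a product basis, and each must have the reference product state as its unique zero-energy ground state, with gap at least 1. Suppose that $|\phi_x|\le\epsilon(k_x+1)$ as quadratic forms, where $\epsilon$ is small depending only on the range and the dimension. Then the ground state is unique and uniformly gapped, and its thermodynamic limit exists and clusters exponentially.

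Take $k_x$ proportional to the sum of $h_i-e_0$ over an upward triangle. Take $\phi_x$ to be the hopping on that triangle, in the same units. Since $n\le C(h-e_0+1)$, the hypothesis holds for small $J$. This proves Theorem 2(b). ∎
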